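\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vol}{\mathrm{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\title{Doubling the level of the Simes test in normal linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Simes test is often applied to the $t$-tests obtained by regressing one response on each of many correlated variables. We study its worst-case size over fixed designs when the response is exactly normal and each test has $\nu$ degrees of freedom. We show that the size at level $\alpha$ can approach $\min(1,C_\nu\alpha)$, where $C_\nu$ is the best constant in the weak type $(1,1)$ inequality for the centred Hardy--Littlewood maximal function over Euclidean balls in $\R^\nu$. This bound is exact at every level when $\nu=1$, and exact to first order as $\alpha\to0$ for every $\nu$. We then prove a lower bound for the maximal function: $C_\nu\geq 2-q_\nu$, where $q_\nu\leq\min\{1/2,(3/4)^{\nu/2}\}$. The type I error can therefore be inflated by one half at every sample size, and by a factor approaching two as the sample grows. For widely separated radii we prove a matching upper bound, so that the best constant tends to exactly two. The value of $C_\nu$ for $\nu\geq2$ remains undetermined.
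\end{abstract}

\section{Introduction}\label{sec:intro}
The test of \citet{sim86} rejects an intersection of $m$ hypotheses when, for some $k$, the $k$th smallest $p$-value is at most $k\alpha/m$. Its size equals the false discovery rate of the procedure of \citet{ben95} when all hypotheses are true. The size is $\alpha$ under independence and at most $\alpha$ under certain forms of positive dependence \citep{sar98,ben01}. Under arbitrary dependence it can be larger by a factor of order $\log m$ \citep{hom83}. The sufficient conditions do not cover two-sided tests of correlated normal data in general; see \citet{fin17}. The test is nonetheless used in that setting, for instance to combine the regressions of a trait on the markers in a gene \citep{li11}.

Recent work has concentrated on known variances. \citet{dob26} and \citet{lei26} show that the Benjamini--Hochberg procedure can exceed its level for two-sided normal tests when some hypotheses are false. For the case in which all are true, \citet{zha26} proves Simes inequalities in special cases, and \citet{wei26} lists the general inequality as open. In practice each regression estimates its own residual variance. One might expect this to matter little once there are a few dozen observations. We ask how large the size of the Simes test can then be.

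The answer is tied to a problem in harmonic analysis, the size of the best constant $C_\nu$ in the weak type $(1,1)$ inequality for the centred maximal function over balls in $\R^\nu$. \citet{ste83} prove that $C_\nu=O(\nu)$, and \citet{mel03} finds $C_1$ exactly. For cubes in place of balls, lower bounds come from sums of point masses \citep{men92}, and \citet{ald11} shows that the constant is unbounded in $\nu$. For balls, radial decreasing functions give only the constant one \citep{alp11}, and we know of no earlier lower bound that stays above $3/2$ in high dimension. In what follows we identify the worst-case inflation of the Simes test at small levels with $C_\nu$, and we show that $C_\nu\geq 2-o(1)$.

\section{Marginal regressions with a normal response}\label{sec:notation}
Let $Y$ be a vector of $n$ responses, and let $Z$ be a fixed matrix of adjustment covariates of rank $n-\nu-1$, with $\nu\geq1$. Let $x_1,\ldots,x_m$ be fixed vectors outside the column space of $Z$. For each $j$ we regress $Y$ on $Z$ and $x_j$, and let $p_j$ be the two-sided $p$-value of the usual $t$-test for the coefficient of $x_j$. This test has $\nu$ degrees of freedom. Throughout we work under the complete null hypothesis $Y\sim N(Z\gamma,\sigma^2I)$, so that every $p_j$ is exactly uniform. For $0<\alpha<1$, define the worst-case size
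\begin{align*}
s_\nu(\alpha)=\sup\ \pr\{p_{(k)}\leq k\alpha/m\ \text{for some }k\},
\end{align*}
where the supremum is over $m$ and $x_1,\ldots,x_m$.

Write $H$ for the hat matrix of $Z$, and let $U$ and $u_j$ be the unit vectors in the directions of $(I-H)Y$ and $(I-H)x_j$. They lie in a space of dimension $\nu+1$, and $U$ is uniform on its unit sphere. The absolute $t$-statistic is an increasing function of $|U^Tu_j|$. We therefore identify antipodal points and work in the projective space $\cP$, with distance $d(u,v)=\arccos|u^Tv|$. Let $\vol$ be its Riemannian volume, let $\Omega=\vol(\cP)$, and put $\lambda=\vol/\Omega$. If $V(r)$ is the $\lambda$-measure of a ball of radius $r$, then
\begin{align}\label{eq:p}
p_j=V\{d(U,u_j)\}.
\end{align}
Any points $u_1,\ldots,u_m$ of $\cP$ arise from some design. The partial correlation $U^Tu_j$ is symmetric in response and regressor. Hence the same description covers a randomized experiment with independent normal doses and $m$ fixed outcomes, under the hypothesis of no effect.

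\section{The size of the Simes test}\label{sec:size}
In both $\R^\nu$ and $\cP$, let $B(x,r)$ be the open ball with centre $x$ and radius $r$. Write $|\cdot|$ for Lebesgue measure, and let $\omega=|B(0,1)|$. For a finite Borel measure $\mu$ on $\R^\nu$, with total mass $\|\mu\|$, the centred maximal function is
\begin{align*}
M\mu(x)=\sup_{r>0}\frac{\mu\{B(x,r)\}}{\omega r^\nu}.
\end{align*}
Let $C_\nu$ be the smallest constant such that, for all $\mu$,
\begin{align}\label{eq:weak}
|\{M\mu>1\}|\leq C_\nu\|\mu\|.
\end{align}
A point mass shows that $C_\nu\geq1$, and the Vitali covering lemma gives $C_\nu\leq3^\nu$. Restricting $\mu$ to integrable densities gives the same constant, by Lemma \ref{lemma:lsc} in the appendix.

\begin{theorem}\label{thm:1}
For every $\nu\geq1$ and $0<\alpha<1$,
\begin{align*}
s_\nu(\alpha)\geq\min(1,C_\nu\alpha),\qquad\text{and}\qquad\lim_{\alpha\to0}s_\nu(\alpha)/\alpha=C_\nu .
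\end{align*}
When $\nu=1$ the inequality is an equality for every $\alpha$.
\end{theorem}

The reason is that, by \eqref{eq:p}, the Simes test rejects when some ball centred at $U$ holds a share of the points $u_j$ exceeding $1/\alpha$ times its probability. The rejection region is thus a level set of a maximal function. The theorem shows that nothing is lost in passing to the Euclidean constant at small levels, and that the Euclidean constant can be realized at every level.

\citet{mel03} proves that $C_1=(11+\sqrt{61})/12=1.5675\ldots$, which gives a complete answer for one degree of freedom.

\begin{corollary}\label{cor:1}
For $0<\alpha<1$, $s_1(\alpha)=\min\{1,(11+\sqrt{61})\alpha/12\}$.
\end{corollary}

\section{A lower bound in every dimension}\label{sec:lower}
Let $q_\nu$ be the fraction of a unit ball in $\R^\nu$ that lies in a second unit ball whose centre is at distance one. Equivalently, $q_\nu=\pr(|T|\geq1/2)$, where $T$ has density proportional to $(1-t^2)^{(\nu-1)/2}$ on $(-1,1)$. These densities are ordered by likelihood ratio in $|t|$, so $q_\nu$ decreases from $q_1=1/2$. The intersection of the two balls lies in a ball of radius $\sqrt3/2$, so $q_\nu\leq(3/4)^{\nu/2}$.

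\begin{theorem}\label{thm:2}
For every $\nu\geq1$, $C_\nu\geq2-q_\nu$.
\end{theorem}

\begin{corollary}\label{cor:2}
For every $\nu\geq1$ and $0<\alpha<1$,
\begin{align*}
s_\nu(\alpha)\geq\min\{1,(2-q_\nu)\alpha\}\geq\min(1,3\alpha/2),\qquad \liminf_{\nu\to\infty}s_\nu(\alpha)\geq\min(1,2\alpha).
\end{align*}
\end{corollary}

The proof of Theorem \ref{thm:2} uses a nearly extremal measure to construct a competitor. Call a point covered if the maximal function exceeds one there. By tiling with tiny copies of a nearly extremal measure, we can cover almost all of a region using mass that looks, at larger scales, like the uniform density $1/C_\nu$. Now remove this mass from a unit ball, saving $\omega/C_\nu$, and put an atom at the centre. A point of the empty ball can be covered by a ball that just reaches the atom. In high dimension the relevant averaging balls lie almost entirely outside the empty one, so the surrounding mass is used a second time. The atom need only supply the shortfall, about $\omega(1-1/C_\nu)$. The exchange cannot improve on the best constant, so $1-1/C_\nu$ must be at least about $1/C_\nu$.

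Reusing at a coarse scale the mass that has already served at a fine scale is also the mechanism of the counterexample of \citet{tao15} for spherical averages on the free group. The Euclidean construction here is different, and it yields a finite constant.

\section{Sharpness for widely separated radii}\label{sec:lacunary}
Can a construction with separated scales do better than two? For a set $R$ of radii, let $M_R\mu$ be the maximal function with the supremum restricted to $r\in R$. For $0<\delta\leq1$, call a finite set $R$ \emph{$\delta$-separated} if $r'\leq\delta r$ whenever $r'<r$ both belong to $R$. Let $C_\nu(\delta)$ be the smallest constant for which \eqref{eq:weak} holds with $M_R$ in place of $M$, for every $\delta$-separated $R$. Every finite set is $1$-separated and rational radii suffice to compute $M\mu$, so $C_\nu(1)=C_\nu$. A point mass and a single radius show that $C_\nu(\delta)\geq1$.

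\begin{theorem}\label{thm:3}
For every $\nu\geq1$ and $0<\delta<1$,
\begin{align*}
2-2(4/5)^{\nu/2}\leq C_\nu(\delta)\leq2+\frac{2\nu\delta}{1-\delta}.
\end{align*}
In particular, $C_\nu(\delta)\to2$ as $\nu\to\infty$ with $\nu\delta\to0$.
\end{theorem}

Dimension-free upper bounds for such lacunary families follow from the random covering argument of \citet{lin01}; see \citet{nao10}. Our upper bound is a deterministic version of that argument, which likewise proceeds from large radii to small. The point of Theorem \ref{thm:3} is that the two bounds meet.

\section{A numerical illustration}\label{sec:example}
When $\nu=1$ the inflation is visible with very few tests. Here $\cP$ is a circle of length $\pi$ and $V(r)=2r/\pi$. Let $\alpha\leq2/3$ and $r=\pi\alpha/(2m)$, and place $u_1,\ldots,u_m$ consecutively at spacing $3r$. If $U$ is within $r$ of some $u_j$, then $p_{(1)}\leq\alpha/m$. If $U$ lies in one of the $m-1$ gaps between these arcs, it is within $2r$ of both neighbours, and $p_{(2)}\leq2\alpha/m$. The size is therefore at least
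\begin{align*}
(3m-1)r/\pi=\{3/2-1/(2m)\}\alpha .
\end{align*}
At the 5\% level this is 6.25\% with two tests and 7.25\% with ten.

Table \ref{tab:1} evaluates Corollaries \ref{cor:1} and \ref{cor:2}. It uses $q_2=2/3-\sqrt3/(2\pi)$ and $q_3=5/16$. It also uses $q_{10}<0.1$, which follows from $q_\nu=\pr[|t_{\nu+1}|\geq\{(\nu+1)/3\}^{1/2}]$ for a Student variable $t_{\nu+1}$.

\begin{table}[ht]
\begin{center}
\caption{Worst-case size of the Simes test at nominal level 5\%. The first entry is the exact value, rounded, and the others are lower bounds.}\label{tab:1}
\medskip
\begin{tabular}{lccccc}
Degrees of freedom & $1$ & $2$ & $3$ & $10$ & $\nu\to\infty$\\
Size (\%) & 7.84 & 8.04 & 8.43 & 9.50 & 10
\end{tabular}
\end{center}
\end{table}

\section{Discussion}
Exact normality and exact marginal tests do not protect the Simes test, and a larger sample does not remove the problem. A correction that replaces $\alpha$ by $\alpha/K$, and is valid for all designs, must have $K\geq C_\nu\geq2-q_\nu$. The same applies to the Benjamini--Hochberg procedure. With one degree of freedom, $K=C_1$ is necessary and sufficient for the Simes test.

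These are worst-case statements. For large $\nu$ the construction uses an enormous number of regressors, some nearly collinear, and we give no bound on that number. It does not suggest comparable inflation in typical designs. It also relies on each test using its own residual variance, and so does not settle the Simes inequality for two-sided normal tests with known variance.

We have not determined $C_\nu$ for any $\nu\geq2$, nor improved the upper bounds for unrestricted radii. Theorem \ref{thm:3} suggests that $C_\nu$ may tend to two. It also shows that exceeding two in the limit would require radii that are not widely separated.

\appendix
\section{Facts and Lemmas}
For $z\in\cP$, identify the tangent space at $z$ with $\R^\nu$, and let $\exp_z:\R^\nu\to\cP$ be the exponential map. At a point of norm $\rho$ its derivative has singular value $1$ in the radial direction and $|\sin\rho|/\rho$ in the others. This gives the following standard fact.

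\begin{fact}\label{fact:1}
The map $\exp_z$ is $1$-Lipschitz, and hence $\Omega V(r)\leq\omega r^\nu$ for all $r>0$. For each $\varepsilon>0$ there is $\rho>0$, not depending on $z$, such that $\exp_z$ maps $B(0,2\rho)$ bijectively onto $B(z,2\rho)$ with a $(1+\varepsilon)$-Lipschitz inverse. On that ball it multiplies volumes by a factor between $(1+\varepsilon)^{-\nu}$ and $1$.
\end{fact}

For a finite measure $\mu$ on $\cP$, define $M_\cP\mu(x)=\sup_{r>0}\mu\{B(x,r)\}/V(r)$.

\begin{lemma}\label{lemma:lsc}
Suppose that finite measures $\mu_k$ on $\R^\nu$ converge weakly to $\mu$. For every set $R$ of radii, every $t>0$ and every Borel set $S$,
\begin{align*}
\liminf_{k\to\infty}|S\cap\{M_R\mu_k>t\}|\geq|S\cap\{M_R\mu>t\}|.
\end{align*}
The same holds on $\cP$ for $M_\cP$ and $\lambda$.
\end{lemma}
\begin{proof}
Balls are open, so $\liminf_k\mu_k\{B(x,r)\}\geq\mu\{B(x,r)\}$. Hence $M_R\mu(x)>t$ implies $M_R\mu_k(x)>t$ for all large $k$. Fatou's lemma completes the proof.
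\end{proof}

\begin{lemma}\label{lemma:size}
We have $s_\nu(\alpha)=\sup_\mu\lambda\{M_\cP\mu>1/\alpha\}$, where the supremum is over Borel probability measures on $\cP$.
\end{lemma}
\begin{proof}
Let $\mu$ be the empirical measure of $u_1,\ldots,u_m$, and let $d_{(k)}$ be the $k$th smallest of the distances $d(U,u_j)$. With probability one no $p_j$ is a multiple of $\alpha/m$. By \eqref{eq:p}, the test then rejects if and only if $V(d_{(k)})<k\alpha/m$ for some $k$.

If this inequality holds, a radius $r$ slightly larger than $d_{(k)}$ satisfies $\mu\{B(U,r)\}>V(r)/\alpha$. Conversely, given such a radius, the inequality holds with $k=m\mu\{B(U,r)\}$. The size is therefore $\lambda\{M_\cP\mu>1/\alpha\}$. Empirical measures are weakly dense among probability measures, so Lemma \ref{lemma:lsc} finishes the proof.
\end{proof}

The next lemma spreads a nearly extremal measure evenly over a given region.

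\begin{lemma}\label{lemma:fill}
Let $0<\delta\leq1$ and $0<c<C_\nu(\delta)$, and let $G\subset\R^\nu$ be bounded and open. There are finite measures $\mu_k$ and $\delta$-separated sets $R_k$ such that, as $k\to\infty$,
\begin{enumerate}
\item[(i)] $\|\mu_k\|\leq|G|/c$, and $\mu_k$ converges weakly to the measure with density $1/c$ on $G$;
\item[(ii)] $|G\setminus\{M_{R_k}\mu_k>1\}|\to0$ and $\max R_k\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the definition of $C_\nu(\delta)$ and inner regularity, there are a finite measure $\mu_0$, a $\delta$-separated set $R_0$ and a compact set $K$ with
\begin{align*}
M_{R_0}\mu_0>1\ \text{on }K,\qquad |K|>c\|\mu_0\|.
\end{align*}
Discarding the mass farther than $\max R_0$ from $K$ preserves both properties. We may thus assume that $K$ and the support of $\mu_0$ lie inside an open cube $Q_0$. Put $\theta=|K|/|Q_0|>0$.

For a cube $Q$ parallel to $Q_0$, let $a$ be the ratio of the homothety taking $Q_0$ to $Q$. Let $K_Q$ be the image of $K$, and let $\mu_Q$ be $a^\nu$ times the image of $\mu_0$. Then $\mu_Q$ is carried by $Q$, and
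\begin{align*}
M_{aR_0}\mu_Q>1\ \text{on }K_Q,\qquad \|\mu_Q\|<|K_Q|/c,\qquad |K_Q|=\theta|Q|.
\end{align*}

Fix $k$. Call the open cubes of the grid of mesh $1/k$ that lie in $G$ the cells. Their total volume tends to $|G|$. We place copies in $k$ rounds. At the start of a round, let $O$ be the union of the cells with the sets $K_Q$ already placed removed. This set is open. Choose finitely many disjoint open cubes in $O$, of a common side, that fill at least half its volume. The side can be as small as we please. Take it so small that the radii in $aR_0$ are at most $1/k$, and at most $\delta$ times every radius used in earlier rounds. Place $K_Q$ and $\mu_Q$ in each chosen cube.

Each round multiplies $|O|$ by at most $1-\theta/2$. Let $R_k$ consist of all radii used. It is $\delta$-separated, and (ii) holds for any measure that dominates the sum of the $\mu_Q$. Each chosen cube lies in a single cell, and the sets $K_Q$ are disjoint. So the mass placed in a cell is at most its volume divided by $c$. Add an atom in each cell to make this an equality, and call the resulting measure $\mu_k$. The diameters of the cells tend to zero, which gives (i).
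\end{proof}

\section{Proof of Theorem \ref{thm:1}}
We first prove the lower bound. Fix $0<c<C_\nu$ and $0<\varepsilon<1$, take $\rho$ from Fact \ref{fact:1}, and put $W=\min(1-\varepsilon,c\alpha)$. By the Vitali covering theorem, $\cP$ contains finitely many disjoint balls $B(z_l,\rho_l)$, with $\rho_l\leq\rho$, whose total volume is at least $W\Omega$. Let $G_l=B(0,\rho_l)\subset\R^\nu$. By Fact \ref{fact:1}, $\sum_l|G_l|\geq W\Omega$, and after shrinking the radii we may assume equality.

Lemma \ref{lemma:fill} with $\delta=1$ gives measures $\mu^{(l)}$ with $\|\mu^{(l)}\|\leq|G_l|/c$, such that $M\mu^{(l)}>1$ on a set $E_l\subset G_l$ with $|E_l|\geq(1-\varepsilon)|G_l|$. Let $\mu$ be the sum of the images of the $\mu^{(l)}$ under $\exp_{z_l}$, divided by $\alpha\Omega$. Then $\|\mu\|\leq W/(c\alpha)\leq1$, and we add arbitrary mass to make $\mu$ a probability measure.

Let $x\in E_l$, and choose $r$ with $\mu^{(l)}\{B(x,r)\}>\omega r^\nu$. Since $\exp_{z_l}$ is $1$-Lipschitz,
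\begin{align*}
\mu\{B(\exp_{z_l}x,r)\}>\frac{\omega r^\nu}{\alpha\Omega}\geq\frac{V(r)}{\alpha}.
\end{align*}
Thus $M_\cP\mu>1/\alpha$ on the disjoint sets $\exp_{z_l}(E_l)$. By Lemma \ref{lemma:size} and Fact \ref{fact:1},
\begin{align*}
s_\nu(\alpha)\geq(1+\varepsilon)^{-\nu}(1-\varepsilon)\min(1-\varepsilon,c\alpha).
\end{align*}
Letting $\varepsilon\to0$ and $c\to C_\nu$ proves the bound.

We next prove that $\limsup_{\alpha\to0}s_\nu(\alpha)/\alpha\leq C_\nu$. Fix $\varepsilon$ and $\rho$ as in Fact \ref{fact:1}. Define $r_\alpha$ by $V(r_\alpha)=\alpha$, and take $\alpha$ so small that $r_\alpha<\rho$. Let $\mu$ be a probability measure on $\cP$, and put $E=\{M_\cP\mu>1/\alpha\}$. Each $x\in E$ has a radius $r$ with $\mu\{B(x,r)\}>V(r)/\alpha$. Since $\|\mu\|=1$, this radius is less than $r_\alpha$.

For $z\in\cP$, let $\mu_z$ be the image under $\exp_z^{-1}$ of the restriction of $\mu$ to $B(z,\rho+r_\alpha)$. If $x\in E\cap B(z,\rho)$ and $x'=\exp_z^{-1}x$, then Fact \ref{fact:1} gives
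\begin{align*}
\mu_z[B\{x',(1+\varepsilon)r\}]\geq\mu\{B(x,r)\}>\frac{V(r)}{\alpha}\geq\frac{\omega\{(1+\varepsilon)r\}^\nu}{(1+\varepsilon)^{2\nu}\alpha\Omega}.
\end{align*}
Apply \eqref{eq:weak} to $(1+\varepsilon)^{2\nu}\alpha\Omega\mu_z$. As $\exp_z$ does not increase volume,
\begin{align*}
\lambda\{E\cap B(z,\rho)\}\leq C_\nu(1+\varepsilon)^{2\nu}\alpha\,\mu\{B(z,\rho+r_\alpha)\}.
\end{align*}
Integrating over $z$ with respect to $\lambda$ yields
\begin{align*}
\lambda(E)V(\rho)\leq C_\nu(1+\varepsilon)^{2\nu}\alpha V(\rho+r_\alpha).
\end{align*}
This holds for every $\mu$. Use Lemma \ref{lemma:size}, let $\alpha\to0$, and then let $\varepsilon\to0$.

Finally let $\nu=1$, so that $\cP=\R/\pi\mathbb{Z}$, and let $\alpha$ be arbitrary. Take $\mu$ and $E$ as above. The radii just described are less than $\pi/2$. For a positive integer $L$, let $\tilde\mu$ be the periodic extension of $\mu$ to the line, restricted to $[-\pi,(L+1)\pi)$. At every point of $[0,L\pi)$ lying above $E$ we have $M\tilde\mu>1/(\pi\alpha)$. By \eqref{eq:weak},
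\begin{align*}
L\pi\lambda(E)\leq C_1\pi\alpha(L+2).
\end{align*}
Letting $L\to\infty$ gives $s_1(\alpha)\leq C_1\alpha$. \qed

\section{Proof of Theorem \ref{thm:2}}
Let $0<c<C_\nu$ with $c\neq1$, and let $G=\{x:1<\|x\|<2\}$. Take $\mu_k$ from Lemma \ref{lemma:fill} with $\delta=1$. Let $\mu_k'$ be $\mu_k$ together with an atom at the origin of mass
\begin{align*}
A=\omega\{(1-1/c)_++q_\nu/c\}.
\end{align*}
Then $\mu_k'$ converges weakly to the measure $\mu$ that consists of this atom and the density $1/c$ on $G$.

We claim that $M\mu(x)>1$ whenever $0<\|x\|<1$. Put $s=\|x\|$, and let $D$ be the closed ball with centre $x$ and radius $s$. It contains the origin and lies in $B(0,2)$. It also lies in the closed unit ball centred at $x/s$, so $|D\cap B(0,1)|\leq q_\nu\omega$. Therefore
\begin{align*}
\mu(D)\geq A+\omega(s^\nu-q_\nu)/c=\omega\{(1-1/c)_++s^\nu/c\}>\omega s^\nu.
\end{align*}
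The last inequality is immediate if $c<1$. If $c>1$ it says that $(1-1/c)(1-s^\nu)>0$. An open ball slightly larger than $D$ now proves the claim.

Apply Lemma \ref{lemma:lsc} on $S=B(0,1)$, and Lemma \ref{lemma:fill}(ii) on $G$. Together they give
\begin{align*}
\liminf_{k\to\infty}|\{M\mu_k'>1\}|\geq\omega+|G|.
\end{align*}
On the other hand $\|\mu_k'\|\leq|G|/c+A$, so \eqref{eq:weak} implies
\begin{align*}
\omega+|G|\leq C_\nu(|G|/c+A).
\end{align*}
Let $c$ increase to $C_\nu$, which is finite and at least one. The terms in $|G|$ cancel, leaving $\omega\leq\omega(C_\nu-1+q_\nu)$. \qed

\section{Proof of Theorem \ref{thm:3}}
For the lower bound we repeat the preceding argument, using a single radius in the empty ball. Let $s=(4/5)^{1/2}$ and $0<c<C_\nu(\delta)$, and let $G$ be as before. Take $\mu_k$ and $R_k$ from Lemma \ref{lemma:fill}, and form $\mu_k'$ and its limit $\mu$ by adding at the origin an atom of any mass
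\begin{align*}
A>\omega\{(1-1/c)_++s^\nu/c\}.
\end{align*}
Suppose that $s\leq\|x\|<1$. The ball $B(x,1)$ contains the origin and lies in $B(0,2)$. Its intersection with $B(0,1)$ lies in the ball with centre $x/2$ and radius $(1-\|x\|^2/4)^{1/2}\leq s$. Hence
\begin{align*}
\mu\{B(x,1)\}\geq A+\omega(1-s^\nu)/c>\omega.
\end{align*}
For large $k$ the set $R_k\cup\{1\}$ is $\delta$-separated. Lemma \ref{lemma:lsc} with $R=\{1\}$ and Lemma \ref{lemma:fill}(ii) therefore give
\begin{align*}
\omega(1-s^\nu)+|G|\leq C_\nu(\delta)(|G|/c+A).
\end{align*}
Let $A$ decrease to its bound, and let $c$ increase to $C_\nu(\delta)$. We obtain $1-s^\nu\leq C_\nu(\delta)-1+s^\nu$, as required.

For the upper bound, let $R=\{r_1>\cdots>r_J\}$ be $\delta$-separated, and put $\eta=\nu\delta/(1-\delta)$. The set $E=\{M_R\mu>1\}$ has finite measure. Partition it into Borel sets $E_1,\ldots,E_J$ such that $\mu\{B(x,r_j)\}>\omega r_j^\nu$ on $E_j$. Write $\mathcal{A}_jw(y)$ for the average of a function $w$ over $B(y,r_j)$. Starting from $g_0=0$, define
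\begin{align*}
w_j=1_{E_j}(1-g_{j-1})_+,\qquad g_j=g_{j-1}+\mathcal{A}_jw_j\qquad(j=1,\ldots,J).
\end{align*}

We first show that $g_J\leq1+\eta$ everywhere. If $\|y-y'\|=h\leq r_i$, then $B(y,r_i)\setminus B(y',r_i)$ has at most a fraction $1-(1-h/r_i)^\nu\leq\nu h/r_i$ of the volume of the ball. Since $0\leq w_i\leq1$, it follows that $|\mathcal{A}_iw_i(y)-\mathcal{A}_iw_i(y')|\leq\nu h/r_i$. Consequently, for $y'\in B(y,r_j)$,
\begin{align*}
|g_{j-1}(y)-g_{j-1}(y')|\leq\nu\sum_{i<j}r_j/r_i\leq\eta.
\end{align*}
This gives $\mathcal{A}_jw_j(y)\leq\{1+\eta-g_{j-1}(y)\}_+$, and so $g_j(y)\leq\max\{g_{j-1}(y),1+\eta\}$. The claim follows by induction on $j$.

Averaging preserves integrals, so $I=\int g_J$ equals $\sum_j\int w_j$. Since $0\leq g_{j-1}\leq g_J$ and the $E_j$ are disjoint,
\begin{align*}
I\geq\sum_{j=1}^J\int_{E_j}(1-g_{j-1})\geq|E|-I.
\end{align*}
By the defining property of $E_j$ and Fubini's theorem,
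\begin{align*}
I\leq\sum_{j=1}^J\int w_j(x)\frac{\mu\{B(x,r_j)\}}{\omega r_j^\nu}\,dx=\int g_J\,d\mu\leq(1+\eta)\|\mu\|.
\end{align*}
Combining the two displays gives $|E|\leq2(1+\eta)\|\mu\|$. \qed

\begin{thebibliography}{}

\bibitem[Aldaz, 2011]{ald11}
Aldaz, J.~M. (2011).
\newblock The weak type $(1,1)$ bounds for the maximal function associated to cubes grow to infinity with the dimension.
\newblock {\em Annals of Mathematics}, 173:1013--1023.

\bibitem[Aldaz and P\'erez L\'azaro, 2011]{alp11}
Aldaz, J.~M. and P\'erez L\'azaro, J. (2011).
\newblock The best constant for the centered maximal operator on radial decreasing functions.
\newblock {\em Mathematical Inequalities and Applications}, 14:173--179.

\bibitem[Benjamini and Hochberg, 1995]{ben95}
Benjamini, Y. and Hochberg, Y. (1995).
\newblock Controlling the false discovery rate: a practical and powerful approach to multiple testing.
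\newblock {\em Journal of the Royal Statistical Society, Series B}, 57:289--300.

\bibitem[Benjamini and Yekutieli, 2001]{ben01}
Benjamini, Y. and Yekutieli, D. (2001).
\newblock The control of the false discovery rate in multiple testing under dependency.
\newblock {\em The Annals of Statistics}, 29:1165--1188.

\bibitem[Dobriban, 2026]{dob26}
Dobriban, E. (2026).
\newblock The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests.
\newblock arXiv:2607.12208.

\bibitem[Finner et~al., 2017]{fin17}
Finner, H., Roters, M., and Strassburger, K. (2017).
\newblock On the Simes test under dependence.
\newblock {\em Statistical Papers}, 58:775--789.

\bibitem[Hommel, 1983]{hom83}
Hommel, G. (1983).
\newblock Tests of the overall hypothesis for arbitrary dependence structures.
\newblock {\em Biometrical Journal}, 25:423--430.

\bibitem[Lei, 2026]{lei26}
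Lei, L. (2026).
\newblock How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR?
\newblock arXiv:2607.14812.

\bibitem[Li et~al., 2011]{li11}
Li, M.-X., Gui, H.-S., Kwan, J.~S.~H., and Sham, P.~C. (2011).
\newblock GATES: a rapid and powerful gene-based association test using extended Simes procedure.
\newblock {\em American Journal of Human Genetics}, 88:283--293.

\bibitem[Lindenstrauss, 2001]{lin01}
Lindenstrauss, E. (2001).
\newblock Pointwise theorems for amenable groups.
\newblock {\em Inventiones Mathematicae}, 146:259--295.

\bibitem[Melas, 2003]{mel03}
Melas, A.~D. (2003).
\newblock The best constant for the centered Hardy--Littlewood maximal inequality.
\newblock {\em Annals of Mathematics}, 157:647--688.

\bibitem[Men\'arguez and Soria, 1992]{men92}
Men\'arguez, M.~T. and Soria, F. (1992).
\newblock Weak type $(1,1)$ inequalities of maximal convolution operators.
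\newblock {\em Rendiconti del Circolo Matematico di Palermo}, 41:342--352.

\bibitem[Naor and Tao, 2010]{nao10}
Naor, A. and Tao, T. (2010).
\newblock Random martingales and localization of maximal inequalities.
\newblock {\em Journal of Functional Analysis}, 259:731--779.

\bibitem[Sarkar, 1998]{sar98}
Sarkar, S.~K. (1998).
\newblock Some probability inequalities for ordered MTP$_2$ random variables: a proof of the Simes conjecture.
\newblock {\em The Annals of Statistics}, 26:494--504.

\bibitem[Simes, 1986]{sim86}
Simes, R.~J. (1986).
\newblock An improved Bonferroni procedure for multiple tests of significance.
\newblock {\em Biometrika}, 73:751--754.

\bibitem[Stein and Str\"omberg, 1983]{ste83}
Stein, E.~M. and Str\"omberg, J.-O. (1983).
\newblock Behavior of maximal functions in $\R^n$ for large $n$.
\newblock {\em Arkiv f\"or Matematik}, 21:259--269.

\bibitem[Tao, 2015]{tao15}
Tao, T. (2015).
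\newblock Failure of the $L^1$ pointwise and maximal ergodic theorems for the free group.
\newblock {\em Forum of Mathematics, Sigma}, 3:e27.

\bibitem[Wei, 2026]{wei26}
Wei, Z. (2026).
\newblock Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence.
\newblock arXiv:2611.40273.

\bibitem[Zhang, 2026]{zha26}
Zhang, X. (2026).
\newblock Exact Simes inequalities for two-sided Gaussian tests.
\newblock arXiv:2611.02513.

\end{thebibliography}

\end{document}
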